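\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\sA{{\cal A}}
\def\sP{{\cal P}}
\def\al{\alpha}
\def\ga{\gamma}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\wt{\widetilde}
\def\ol{\overline}
\def\ul{\underline}
\def\norm#1{{\Vert #1\Vert}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The submartingale problem for degenerate elliptic operators with a sticky boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper is about diffusions in $[0,\infty)^d$ governed by
\[
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)x_i^{\al_i/2}x_j^{\al_j/2}f_{ij}(x)+\sum_{i=1}^d b_i(x)f_i(x),
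\]
with $a$ continuous and uniformly elliptic, $b$ bounded and measurable, and $0<\al_i<1$. For diagonal $a$, Bass and Lavrentiev showed that exactly one solution of the submartingale problem spends no time on the boundary. We remove both restrictions. The time spent on the face $\{x_i=0\}$ is prescribed by
\[
1_{\{X^i_t=0\}}\,dt=\rho_i(X_t)\,dL^i_t,
\]
where $L^i$ is the reflection term, $0\le\rho_i\le\infty$, and $b_i+1/\rho_i\ge0$. We prove existence and uniqueness when, near each point, $\rho_i$ is either measurable and bounded away from zero, or H\"older continuous of order $(2-2\al_i)/(2-\al_i)$. This exponent is optimal: for every such operator in dimension at least two, every face, and every smaller exponent, there is a $\rho_i$ for which uniqueness fails.

\vskip.2cm
\noindent{\it Keywords:} submartingale problem, degenerate elliptic operators, sticky reflection, weak uniqueness, coupling

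\vskip.2cm
\noindent{\it Subject Classification: Primary 60H10; Secondary 60J60, 35J70}
\end{abstract}

\section{Introduction}

Fix $\al_1,\dots,\al_d\in(0,1)$, and for $x$ in the orthant $\R^d_+=[0,\infty)^d$ put
\begin{equation}\label{op}
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)x_i^{\al_i/2}x_j^{\al_j/2}f_{ij}(x)+\sum_{i=1}^d b_i(x)f_i(x),
\end{equation}
where subscripts on $f$ denote partial derivatives. Throughout, the matrix $a$ is symmetric and continuous with eigenvalues in $[\Lambda^{-1},\Lambda]$, and the $b_i$ are Borel functions with $|b_i|\le\Lambda$. Let $\Delta_i$ be the face $\{x_i=0\}$. Our aim is to find out when a process governed by $\sL$ is determined by the rate at which it spends time on the faces.

The law of a continuous process $X$ in $\R^d_+$ with $X_0=x$ solves the \emph{submartingale problem} if $f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a submartingale for every $f\in C^2_b$ with $f_i\ge0$ on $\Delta_i$ for all $i$. This is the same as being the law of a weak solution of
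\begin{equation}\label{sde}
dX^i_t=(X^i_t)^{\al_i/2}\sum_j\big(\sqrt{2a}\big)_{ij}(X_t)\,dW^j_t+b_i(X_t)\,dt+dL^i_t,\qquad X^i_t\ge0,
\end{equation}
where $W$ is a standard Brownian motion and $L^i$ is a continuous nondecreasing process, started at $0$, that grows only when $X^i=0$.

There are many solutions, since nothing so far limits how long $X$ lingers on the boundary. Given Borel functions $\rho_i:\Delta_i\to[0,\infty]$, we say that a solution has \emph{stickiness} $\rho$ if $1_{\Delta_i}(X_t)\,dt=\rho_i(X_t)\,dL^i_t$ for each $i$. With $\theta_i=1/\rho_i$ and $Z_i=\{x\in\Delta_i:\rho_i(x)=0\}$, the precise meaning is
\begin{equation}\label{stick}
1_{Z_i}(X_t)\,dt=0,\qquad 1_{\Delta_i\setminus Z_i}(X_t)\,dL^i_t=(\theta_i1_{\Delta_i\setminus Z_i})(X_t)\,dt .
\end{equation}
Thus reflection is instantaneous on $Z_i$, while on the rest of the face $X^i$ has total drift $b_i+\theta_i$. We require that this drift not point out of the orthant:
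\begin{equation}\label{inward}
b_i+\theta_i\ge0\quad\text{on }\Delta_i .
\end{equation}
The critical exponents for the problem are
\[
\delta_i=\frac{2-2\al_i}{2-\al_i}\in(0,1).
\]

\begin{theorem}\label{main}
Suppose that for each $i$ we have \eqref{inward} and
\begin{itemize}
\item[\rm(H)] every point of $\Delta_i$ has a neighborhood in $\Delta_i$ on which $\rho_i$ is either bounded below by a positive constant, or finite and H\"older continuous of order $\delta_i$.
\end{itemize}
Then for every starting point in $\R^d_+$:

{\rm(a)} The submartingale problem for $\sL$ has exactly one solution with stickiness $\rho$.

{\rm(b)} The system \eqref{sde}, \eqref{stick} has a weak solution, and the law of $(X,L)$ is unique.
\end{theorem}

There is no operator for which the exponent can be lowered, even on a single face.

\begin{theorem}\label{sharp}
Let $d\ge2$, let $\sL$ be any operator as in \eqref{op}, fix $i$, and let $0<\beta<\delta_i$. Put $\rho_j\equiv0$ for $j\ne i$. There are a bounded function $\rho_i$, H\"older continuous of order $\beta$ and satisfying \eqref{inward}, and a starting point from which the submartingale problem has more than one solution with stickiness $\rho$.
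\end{theorem}

So for $d\ge2$, uniqueness holds for all $\rho$ satisfying \eqref{inward} with $\rho_i$ H\"older continuous of order $\beta_i$ if and only if $\beta_i\ge\delta_i$ for every $i$. We do not claim that (H) is necessary for an individual $\rho$.

\medskip

The closest earlier result is the main theorem of Bass and Lavrentiev \cite{BL}, which is the case of Theorem \ref{main} where $a$ is diagonal and $\rho\equiv0$. (When $\rho\equiv0$, $W$ can be recovered from $X$, so the law of $(X,W)$ is unique too.) Their work followed \cite{ABBP} and \cite{BP}, which treat diagonal operators with $\al_i=1$. For $\al_i=1$, Pop \cite{Pop} allows singular drifts and obtains uniqueness among Markov solutions under regularity assumptions on the coefficients.

At the other extreme, $\rho\equiv\infty$, Theorem \ref{main} says that \eqref{sde} without the terms $dL^i$ is well posed for every bounded measurable drift with $b_i\ge0$ on $\Delta_i$. For $d=1$ and constant positive drift this is due to Burdzy, Mueller and Perkins \cite{BMP}. In between, a single face may be reflecting in one place, sticky in another and absorbing in a third.

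Sticky reflection without the degeneracy in \eqref{op} is a classical subject; see \cite{SV1}, \cite{Wa} and \cite{Gr}. In the orthant, \cite{GV} treats distorted Brownian motion with constant stickiness, and \cite{RS} treats time changes of reflecting Brownian motion. A time change does not reduce our problem to that of \cite{BL}, because the other coordinates keep diffusing while one is held at zero.

\medskip

The proof in \cite{BL} is a perturbation argument based on second order $L^p$ estimates up to the boundary. We use such estimates only inside the open faces. As in Krylov's selection theorem \cite{K1}, we consider the largest and smallest values of a resolvent over all solutions, and we examine a point where their difference is maximal. A contradiction follows once both functions are known to satisfy the boundary condition there. For this we use an iteration over scales in the manner of Caffarelli \cite{Ca}, including a step modeled on Krylov's boundary gradient estimate \cite{K3}. Zooming in by a factor $r$ multiplies $\rho_i$ by $r^{-\delta_i}$, so under (H) a variable stickiness survives in the limit. We control the limiting processes with a variant of the reflection coupling of \cite{LR}.

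Section 2 collects preliminaries, and Section 3 contains estimates on occupation times. Existence is proved in Section 4. Section 5 treats the limiting processes, and Section 6 transfers the resulting estimates to variable coefficients. Uniqueness is proved in Section 7, and Theorem \ref{sharp} in Section 8.

\section{Preliminaries}

Since we will zoom in at boundary points, we prove Theorem \ref{main} on the slightly more general state space
\[
E=\{x\in\R^d: x_i\ge0\text{ for }i\in I\},
\]
where $I\subset\{1,\dots,d\}$ has complement $F$. Let $\sigma_i(x)=x_i^{\al_i/2}$ for $i\in I$ and $\sigma_i=1$ for $i\in F$. The second order coefficients of $\sL$ are now $a_{ij}\sigma_i\sigma_j$. Faces and stickiness are defined for $i\in I$ only, and $L^i=0$ for $i\in F$. Put
\[
\ga_i=\frac2{2-\al_i}\in(1,2),\qquad\text{so that}\qquad\delta_i=2-\ga_i=\ga_i(1-\al_i),
\]
and fix $\ga^*\in(1,2)$ with $\ga_i\le\ga^*$ for all $i$. We write $|x|=\sum|x_i|$, $e_i$ for the coordinate vectors, and $x_J$ or $X^J$ for the coordinates with index in $J$. The letter $T$ always denotes an exponential time of mean one, independent of everything else. Positive constants $c$ may differ at each appearance.

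\begin{proposition}\label{decomp}
A law solves the submartingale problem if and only if
\begin{equation}\label{semi}
X^i_t=x_i+M^i_t+\int_0^tb_i(X_s)\,ds+L^i_t,
\end{equation}
where $M$ is a continuous local martingale with $d\langle M^i,M^j\rangle=2(a_{ij}\sigma_i\sigma_j)(X)\,dt$ and $L$ is as in \eqref{sde}. In that case
\begin{equation}\label{mom}
\E\sup_{s\le t}\big(|X_s-x|^2+|L_s|^2\big)\le c(t,\Lambda)(1+|x|).
\end{equation}
For fixed $\Lambda$ and bounded starting points, the laws of $(X,M,L)$ are tight.
\end{proposition}

\begin{proof}
Assume \eqref{semi}. By Skorokhod's lemma, $L^i_t=\sup_{s\le t}(x_i+M^i_s+\int_0^sb_i)^-$ for $i\in I$. Since $\sigma_i^2\le1+|x|$, Doob's and Gronwall's inequalities give \eqref{mom}. The coefficients are locally bounded, so tightness follows. It\^o's formula gives the submartingale property.

Conversely, take a solution. After multiplying by cutoffs $\prod\psi(x_i)$ with $\psi=1$ near $0$, we may use unbounded test functions locally. The functions $x_i$, and also $-x_i$ for $i\in F$, give \eqref{semi} with some local martingale $M$ and some nondecreasing $L$. Let $dq_{ij}=d\langle M^i,M^j\rangle-2(a_{ij}\sigma_i\sigma_j)(X)\,dt$. If both $f$ and $-f$ are test functions, then $\sum f_i(X)\,dL^i+\frac12\sum f_{ij}(X)\,dq_{ij}=0$. The choices $x_i^2$ and $x_i^3$ give $X^i\,dL^i=0$ and $dq_{ii}=0$. Products of two of the functions $x_i^2$ $(i\in I)$ and $x_i$ $(i\in F)$ give $dq_{ij}=0$ where $\sigma_i\sigma_j\ne0$. Where $\sigma_i\sigma_j=0$ this follows from the Kunita--Watanabe inequality.
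\end{proof}

By the martingale representation theorem \cite[Section II.7]{IW}, \eqref{semi} is equivalent to \eqref{sde}. Also $dL^i=1_{\Delta_i}(X)(dX^i-b_i(X)\,dt)$. Hence part (b) of Theorem \ref{main} follows from part (a).

\begin{lemma}\label{hit}
Let $\al\in(0,1)$ and $\ga=2/(2-\al)$. Let $D\ge0$ be a continuous semimartingale with $D_0$ nonrandom and first zero $\zeta$. Suppose that before $\zeta$ we have $dD=dN+dV$, where $N$ is a local martingale, $d\langle N\rangle\ge c_1D^\al\,dt$, and $V$ has finite variation with $dV\le c_2\,dt$. Let $\tau_h$ be the exit time from $(0,h)$. There are $c,h_0>0$ such that
\[
\E\tau_h\le cD_0h^{1-\al}\quad(h\le h_0),\qquad\P(\zeta>t)\le cD_0t^{-\ga/2}\quad(t\le1).
\]
If $c_2=0$, the first bound holds for all $h$.
\end{lemma}

\begin{proof}
We may assume $D_0<h$. On $[0,h]$ the function $g(y)=y-\frac12h^{\al-1}y^{2-\al}$ satisfies $y/2\le g\le y$, $0\le g'\le1$ and $y^\al g''=-ch^{\al-1}$. So for small $h$, or for all $h$ if $c_2=0$, the process $g(D_t)+ch^{\al-1}t$ is a supermartingale up to $\tau_h$. This gives the first bound and $\P(D_{\tau_h}=h)\le2D_0/h$. Therefore $\P(\zeta>t)\le cD_0h^{1-\al}/t+2D_0/h$. Take $h=h_0t^{\ga/2}$.
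\end{proof}

We use two classical facts about nondegenerate operators. Let $B$ be a ball in $\R^k$.

\smallskip
(E1) (\cite[Sections 2.2 and 2.10]{K2}) Let $Y$ be an It\^o process whose drift is bounded, and whose diffusion matrix is bounded and uniformly positive definite, up to its exit time $\tau$ from $B$. Then $\E\int_0^\tau|h(Y_t)|\,dt\le c\norm h_{L^k(B)}$, where $c$ depends only on $B$ and these bounds. It\^o's formula holds up to $\tau$ for functions in $W^{2,n}(B)$, $n>k$.

\smallskip
(E2) (\cite[9.6, 9.15, 9.17 and 9.18]{GT}) Let $\sA$ be uniformly elliptic on $\ol B$, with continuous second order coefficients, bounded Borel drift and no zeroth order term. Let $\lam\ge0$ and let $h$ be bounded. The equation $\sA v-\lam v=h$ with continuous boundary data has a unique solution that is in $C(\ol B)\cap W^{2,n}_{\rm loc}(B)$ for all $n<\infty$. For zero boundary data, $\norm v_{W^{2,n}(B)}\le c_n\norm h_\infty$. A function $v\in W^{2,k}_{\rm loc}(B)$ with $\sA v>0$ a.e.\ has no local maximum in $B$.

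\section{Occupation time estimates}

In this section $X$ is any solution of the submartingale problem, whatever its behavior on the boundary. The first two results play the role of those in \cite[Section 3]{BL}.

\begin{lemma}\label{near}
For $i\in I$, $\eta>0$ and every bounded stopping time $\tau$,
\[
\E\int_0^\tau1_{(0,\eta]}(X^i_s)\,ds\le c\eta^{1-\al_i}(\E X^i_\tau+\E\tau).
\]
\end{lemma}

\begin{proof}
Let $g(0)=g'(0)=0$ and $g''(y)=y^{-\al_i}1_{(0,\eta]}(y)$. Then $0\le g'\le c\eta^{1-\al_i}$ and $0\le g(y)\le c\eta^{1-\al_i}y$. Apply the It\^o--Tanaka formula to $g(X^i)$, noting that $g'(X^i)\,dL^i=0$.
\end{proof}

Let $m$ be the product measure on $E$ whose $i$th factor is Lebesgue measure, with a unit mass added at $0$ if $i\in I$. For $J\subset\{1,\dots,d\}$ let $O_J=\{y\in\R^J:y_i>0\text{ for }i\in J\cap I\}$.

\begin{proposition}\label{kry}
{\rm(a)} If $J\neq\emptyset$, $C\subset O_J$ is compact and $h$ vanishes off $C$, then $\E|h(X^J_T)|\le c(C,\Lambda)\norm h_{L^{|J|}}$.

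{\rm(b)} $\P(X_T\in\Gamma)\to0$ as $m(\Gamma)\to0$, uniformly over all solutions with fixed $\Lambda$ and bounded starting points.
\end{proposition}

\begin{proof}
(a) We may take $C$ to be a closed ball whose double $2C$ lies in $O_J$. Apply (E1) from each entrance of $X^J$ into $C$ until the next exit from $2C$. The coefficients of $X^J$ are bounded on $2C$, so the duration $\tau$ of such a visit satisfies $\E[e^{-\tau}\mid\text{past}]\le1-c$. The contributions of the visits to $\E\int_0^\infty e^{-t}|h(X^J_t)|\,dt$ are therefore dominated by a geometric series.

(b) By \eqref{mom} and Lemma \ref{near},
\begin{equation}\label{trunc}
\P\big(|X_T|>K,\text{ or }0<X^i_T<1/K\text{ for some }i\in I\big)\to0
\end{equation}
uniformly as $K\to\infty$. Split the complementary event according to the set $J=F\cup\{i\in I:X^i_T>0\}$ and use (a). The case $J=\emptyset$ concerns only the origin, which is then an atom of $m$.
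\end{proof}

\begin{proposition}\label{tv}
Let $X^n$ and $X$ be solutions with coefficients $(a^n,b^n)$ and $(a,0)$, where $a$ is constant. If $a^n\to a$ and $b^n\to0$ uniformly, and $X^n\to X$ in law, then $X^n_T\to X_T$ in total variation.
\end{proposition}

\begin{proof}
For $J\supset F$, let $\mu^J_n$ and $\mu^J$ be the laws of $X^{n,J}_T$ and $X^J_T$ restricted to $O_J$. We first show that $\mu_n^J\to\mu^J$ in total variation. This is trivial for $J=\emptyset$. Otherwise, $\sL$ acts on functions of $x_J$ as an elliptic operator on $O_J$ with smooth coefficients. Let $B$ be a ball with $\ol B\subset O_J$, and let $\chi\in C_c^\infty(B)$. Given a Borel function $h$ with $|h|\le1$, solve $v-\sL v=h$ in $B$ with zero boundary data, and put $\phi=\chi v$. Then $\phi-\sL\phi=\chi h+k$, where $k$ involves only $v$ and $\nabla v$. By (E2) and the Sobolev embedding, $\phi$ and $k$ stay in a bounded equicontinuous family as $h$ varies. It\^o's formula and Proposition \ref{kry}(a) give, uniformly in $h$,
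\[
\phi(X^{n,J}_0)=\mu^J_n(\chi h+k)+o(1),\qquad\phi(X^J_0)=\mu^J(\chi h+k).
\]
Weak convergence is uniform over bounded equicontinuous families, so $\sup_h|(\mu^J_n-\mu^J)(\chi h)|\to0$. A partition of unity and \eqref{trunc} prove the claim.

Now let $\nu^J_n$ be the part of $\mu^J_n$ that comes from the event that $X^{n,i}_T=0$ for all $i\notin J$, and define $\nu^J$ likewise. Then $\mu^J_n$ is the sum over $J'\supset J$ of the projections of $\nu^{J'}_n$ to $\R^J$. By downward induction on $J$, $\nu^J_n\to\nu^J$ in total variation. These measures together make up the laws of $X^n_T$ and $X_T$.
\end{proof}

\section{Existence}

Call the data $(a,b,\rho)$ \emph{admissible} if \eqref{inward} holds, each $Z_i$ is closed, and $\theta_i$ is locally bounded on $\Delta_i\setminus Z_i$. The hypotheses of Theorem \ref{main} imply this. From now on a \emph{solution} for given data is required to satisfy \eqref{stick}.

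\begin{proposition}\label{stab}
Let $(a,b,\rho)$ be admissible. Let $X^n$ be solutions for data $(a^n,b^n,\rho^n)$ with a common $\Lambda$, started at $x_n\to x$. Suppose that $a^n\to a$ uniformly, $b^n\to b$ $m$-a.e., $\theta^n_i\to\theta_i$ uniformly on compact subsets of $\Delta_i\setminus Z_i$, and $\rho^n_i\to0$ uniformly on compact subsets of $Z_i$. Then every limit point of the laws of $X^n$ is a solution for $(a,b,\rho)$ started at $x$.
\end{proposition}

\begin{proof}
We may assume that $(X^n,M^n,L^n)\to(X,M,L)$ locally uniformly, almost surely. If $g_n$ are uniformly bounded Borel functions and $g_n\to g$ $m$-a.e., then
\begin{equation}\label{setwise}
\int_0^tg_n(X^n_s)\,ds\to\int_0^tg(X_s)\,ds\quad\text{in probability}.
\end{equation}
Indeed, by the theorems of Egorov and Lusin, on a large box and outside a relatively open set $\Gamma$ of small $m$-measure, $g_n\to g$ uniformly and $g$ agrees with a bounded continuous function. The expected time spent in $\Gamma$ before $t$ is small for $X^n$ by Proposition \ref{kry}(b), and for $X$ by Fatou's lemma.

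So \eqref{semi} passes to the limit. So do the local martingale property of $M$, the formula for its brackets, whose integrands are continuous, and the identity $X^i\,dL^i=0$. For $\phi\in C_c(E\setminus Z_i)$ and large $n$,
\[
\int_0^t\phi(X^n_s)\,dL^{n,i}_s=\int_0^t(\phi\theta^n_i1_{\Delta_i})(X^n_s)\,ds .
\]
For compact $C\subset Z_i$ and large $n$, $\int_0^t1_C(X^n_s)\,ds\le L^{n,i}_t\sup_C\rho^n_i$. Letting $n\to\infty$ and using \eqref{setwise}, we obtain \eqref{stick}.
\end{proof}

\begin{proposition}\label{exist}
For admissible data there is a solution from every starting point.
\end{proposition}

\begin{proof}
First let $\theta\equiv0$, so that $b_i\ge0$ on $\Delta_i$. If $b$ is continuous, extend the coefficients to $\R^d$ by composing with the nearest point map onto $E$, and take a weak solution of the equation with $L=0$. While $X^i<0$, $i\in I$, this coordinate has no noise and nonnegative drift, so the solution never leaves $E$. For Borel $b$, take uniformly bounded continuous $b^n\to b$ $m$-a.e., replace $b^n_i$ by $\max(b^n_i,-nx_i)$ for $i\in I$, and apply Proposition \ref{stab}.

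If the $\theta_i$ are bounded, apply the first case to the drift $b_i+\theta_i1_{\Delta_i}$. In general, apply Proposition \ref{stab} with $\theta^n_i=\theta_i\land n$, $n\ge\Lambda$.
\end{proof}

Let $\sP(x)$ be the set of solutions started at $x$ for fixed admissible data. By the last two propositions it is nonempty and compact, and its graph is compact over compact sets of starting points. Given the submartingale problem, the second condition in \eqref{stick} says that
\[
f(X_t)-\int_0^t(\sL f+\phi\theta_i1_{\Delta_i})(X_s)\,ds,\qquad f=x_i\phi,
\]
is a martingale for a countable family of products $\phi=\prod\phi_j(x_j)\in C^2_c(E\setminus Z_i)$ with each $\phi_j$ constant near $0$. So, as in \cite[Sections 6.1 and 12.2]{SV2}, solutions are preserved under conditioning and concatenation at stopping times.

Fix $\lam>0$ and $f\in C_c(E)$. Let $\ol u(x)$ and $\ul u(x)$ be the maximum and the minimum over $\sP(x)$ of $\E\int_0^\infty e^{-\lam t}f(X_t)\,dt$. We call these the \emph{extremal resolvents}. The first is upper and the second lower semicontinuous, and both vanish at infinity by \eqref{mom}. If $u$ is either one, an optimizer $\P_x\in\sP(x)$ can be chosen measurably \cite[Section 12.1]{SV2}, and for every stopping time $\tau$
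\begin{equation}\label{dpp}
u(x)=\E_x\Big[\int_0^\tau e^{-\lam t}f(X_t)\,dt+e^{-\lam\tau}u(X_\tau)\Big].
\end{equation}
One inequality comes from conditioning at $\tau$, and the other from continuing with $\P_{X_\tau}$ after $\tau$.

\section{Coupling estimates}

By a \emph{model} we mean data of the following kind. The matrix $a$ is constant and $b=0$. The set $I$ is the disjoint union of $R$ and $S$. For $j\in S$, $\rho_j\equiv\infty$. For $i\in R$, $\rho_i$ is a finite function of $x_F$ alone, and $|\rho_i(z)-\rho_i(z')|\le H|z-z'|^{\delta_i}$. A model is \emph{centered} if $\rho_i(0)=0$ for all $i\in R$. Constants in this section depend only on $d$, $a$, $H$ and the $\al_i$, unless stated otherwise.

Define dilations and a homogeneous norm by
\[
(\Pi_rx)_i=\begin{cases}r^{-\ga_i}x_i,&i\in I,\\ r^{-1}x_i,&i\in F,\end{cases}
\qquad\norm x=\max_{i\in I}x_i^{1/\ga_i}\lor\max_{i\in F}|x_i| .
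\]
If $X$ is a solution for a model, then $\Pi_rX_{r^2t}$ is a solution for the model with stickiness $r^{-\delta_i}\rho_i(rz)$, which has the same $a$ and $H$.

On an extension of the probability space, $dM^i=\sigma_i(X)\,dB^i$ for a Brownian motion $B$ with covariance $2a$. For $i\in I$, the It\^o--Tanaka formula shows that
\begin{equation}\label{sq}
(X^i_t)^{2-\al_i}-(2-\al_i)(1-\al_i)a_{ii}\int_0^t1_{\{X^i_s>0\}}\,ds
\end{equation}
is a local martingale. While it is positive, $Y^i=\ga_i(X^i)^{1/\ga_i}$ satisfies
\begin{equation}\label{bes}
dY^i=dB^i-\frac{\al_i\ga_ia_{ii}}{2Y^i}\,dt .
\end{equation}
Applying this from the last zero of $Y^i$ before $t$, or from time $0$ if there is none, we get
\begin{equation}\label{size}
\norm{X_t}\le\norm{X_0}+2\sup_{s\le t}|B_s| .
\end{equation}

\begin{proposition}\label{couple}
Let $X$ be any solution for a model, started at $x$. Let $i\in I$ and $x'=x+ye_i$ with $y>0$. There are a solution $X'$ started at $x'$ and a stopping time $\zeta$ such that $X'_t=X_t$ for $t\ge\zeta$ and the following hold.

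{\rm(a)} $\E(\zeta\land1)\le cy$.

{\rm(b)} If $i\in R$, $\rho_i(0)=0$, $x'_i\le\eta^{\ga_i}$ and $|x_F|\le\eta$, then $\E(\zeta\land1)\le c\eta^{\kappa_i}$, where $\kappa_i\in(\ga_i,2)$ is a constant.
\end{proposition}

\begin{proof}
We drop the index from $\al_i,\ga_i,\delta_i,\kappa_i$. Write $B^i=B^\parallel+B^\perp$, where $B^\parallel$ is a linear combination of the $B^j$, $j\ne i$, and $B^\perp$ is independent of them. The variance of $B^\perp$ is positive. Let $X'^j=X^j$ for $j\ne i$. Let $X'^i$ be the strong solution of
\[
dX'^i=(X'^i)^{\al/2}\,d(B^\parallel-B^\perp)
\]
until the time $\zeta$ when it meets $X^i$, and let $X'^i=X^i$ afterwards. Before $\zeta$ we have $X'^i>0$, and no $\rho_j$ depends on $x_i$. Hence $X'$ is a solution.

Before $\zeta$, the difference $D=X'^i-X^i$ satisfies $dD=dN-dL^i$, where $N$ is a local martingale and
\[
d\langle N\rangle\ge c\big((X'^i)^{\al/2}+(X^i)^{\al/2}\big)^2dt\ge cD^\al\,dt .
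\]
Lemma \ref{hit} gives (a).

For (b), first let $\eta=1$. Define $K_1$ by $K_1^{1-\al}=8$. Let $\tau$ be the first time that $D=0$, or $X'^i=K_1$, or $|X^F|=K_2$, where $K_2>1$ will be chosen. We claim that
\begin{equation}\label{onestep}
\E\tau\le cD_0,\qquad\E D_\tau\le(1-c_1)D_0
\end{equation}
for some $c_1\in(0,1)$. The first bound follows from Lemma \ref{hit} with $h=K_1$, and its constant does not depend on $K_2$. Since $\E|X^F_\tau-x_F|^2\le c\,\E\tau$, we can fix $K_2$ so that $K_1\P(|X^F_\tau|=K_2)\le D_0/4$.

Let $V=(X'^i)^{2-\al}-(X^i)^{2-\al}$. Then $V_0\le2D_0$ and $V\ge(X'^i)^{1-\al}D$. Before $\tau$ the stickiness $\rho_i(X^F)$ is at most $HK_2^\delta$, so \eqref{sq} gives
\[
\E V_\tau=V_0+c\,\E\int_0^\tau1_{\{X^i_s=0\}}\,ds\le2D_0+c\,\E L^i_\tau .
\]
Considering the three ways in which $\tau$ can occur, we find
\[
D_0-\E L^i_\tau=\E D_\tau\le\tfrac18\E V_\tau+\tfrac14D_0\le\tfrac12D_0+c\,\E L^i_\tau .
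\]
Thus $\E L^i_\tau\ge c_1D_0$, which proves \eqref{onestep}.

For general $\eta$, put $K=K_1\lor K_2$ and $\eta_n=K^n\eta$. Choose $\kappa\in(\ga,2)$ with $1-c_1\le K^{\ga-\kappa}$. Apply \eqref{onestep} conditionally at the scales $\eta_0,\eta_1,\dots$ in turn. This gives stopping times $0=\tau_0\le\tau_1\le\dots\le\zeta$ with $X'^i_{\tau_n}\le\eta_n^\ga$ and $|X^F_{\tau_n}|\le\eta_n$, and with
\[
\E D_{\tau_n}\le K^{-n\kappa}\eta_n^\ga,\qquad\E(\tau_{n+1}-\tau_n)\le c\eta_n^{2-\ga}\,\E D_{\tau_n}\le cK^{-n\kappa}\eta_n^2 .
\]
As $\kappa<2$, summation gives $\E\tau_n\le cK^{-n\kappa}\eta_n^2$. By Lemma \ref{hit} applied after $\tau_n$, for $\eta_n\le1$,
\[
\P(\zeta>2\eta_n^2)\le\eta_n^{-2}\,\E\tau_n+c\eta_n^{-\ga}\,\E D_{\tau_n}\le cK^{-n\kappa}.
\]
Hence $\P(\zeta>t)\le c(\eta/\sqrt t)^\kappa$ for $t\le1$, and (b) follows by integration.
\end{proof}

For a well posed model write $Gh(x)=\E h(X_T)$, where $X$ is the solution started at $x$. Put $\kappa_0=\min_{i\in R}\kappa_i$ if $R\ne\emptyset$, and $\kappa_0=(\ga^*+2)/2$ if $R=\emptyset$.

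\begin{proposition}\label{expand}
Suppose a model is centered and well posed. For every Borel function $h$ with $|h|\le1$ and every $\eta\in(0,1)$, there is an affine function $\ell$ of $x_F$ such that $|\nabla\ell|\le c$ and
\[
|Gh(x)-\ell(x_F)|\le c(\eta^{\kappa_0}+|x_S|),\qquad\norm x\le\eta .
\]
\end{proposition}

\begin{proof}
Let $U(z)$ be the value of $Gh$ at $x_I=0$, $x_F=z$. We have $\P(\zeta>T)\le\E(\zeta\land1)$. So Proposition \ref{couple}, applied to one coordinate at a time, gives
\begin{equation}\label{normal}
|Gh(x)-U(x_F)|\le c(\norm x^{\kappa_0}+|x_S|),\qquad x\in E .
\end{equation}
It remains to approximate $U$. Start $X$ from $x_I=0$, $x_F=z$, so that $X^S\equiv0$. By the Markov property, $|U(z)-\E\,Gh(X_t)|\le2t$. Let $P_t$ be the Gaussian semigroup of $B^F$. Then \eqref{normal} and \eqref{size} give
\[
|U(z)-P_tU(z)|\le c(|z|+\sqrt t)^{\kappa_0},\qquad t\le1 .
\]
Since $P_tU-P_{2t}U=P_t(U-P_tU)$, the derivatives of order $k=1,2$ of this function are at most $ct^{(\kappa_0-k)/2}$ on $\{|z|\le d\sqrt t\}$. Sum over the values $t=2^n\eta^2\le1$, and use $1<\kappa_0<2$ and the boundedness of the derivatives of $P_tU$ for $t\ge1$. On $\{|z|\le d\eta\}$ the first derivatives of $P_{\eta^2}U$ are then at most $c$, and the second derivatives at most $c\eta^{\kappa_0-2}$. Take $\ell$ to be the first order Taylor polynomial of $P_{\eta^2}U$ at $0$.
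\end{proof}

\begin{proposition}\label{overlap}
A model with $R=\emptyset$ is well posed. Let $j\in S$, $K\ge1$ and $C=\{x:\norm x\le K,\ x_j=1\}$. There is $c_K>0$ with the following property. If $h_+$ and $h_-$ are nonnegative Borel functions with $h_++h_-\ge1$ on $\{x_j\ge\frac12\}$, then $\inf_CGh_+\ge c_K$ or $\inf_CGh_-\ge c_K$.
\end{proposition}

\begin{proof}
For $k\in S$, $X^k$ is a nonnegative local martingale, so it stays at $0$ once there. Before that it solves an equation with a locally Lipschitz coefficient. So $X$ is a fixed function of $X_0$ and $B$, and the model is well posed.

Drive solutions $X$ and $X'$ from $x,x'\in C$ by the same $B$. Consider the event that $B^k_1<-2K$ for all $k\in S\setminus\{j\}$, that $B^j_t>nt-\eps$ for all $t\le2$, and that $1\le T\le2$. It has positive probability, because $B$ is nondegenerate. If $n$ is large and $\eps$ is small, then on this event \eqref{bes} shows that $X^k_T=X'^k_T=0$ for $k\in S\setminus\{j\}$ and $X^j_T=X'^j_T\ge\frac12$. Given $B^S$ and $T\in[1,2]$, the laws of $X^F_T$ and $X'^F_T$ are Gaussian, with the same covariance, which is bounded below, and with means at a bounded distance. So they have a common part of mass at least $c$. It follows that $Gh_+(x)+Gh_-(x')\ge2c_K$ for all $x,x'\in C$.
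\end{proof}

\section{First order estimates}

Assume \eqref{inward} and (H), let $u$ be an extremal resolvent, and fix $p\in E$. Put
\[
I_p=\{i\in I:p_i=0\},\qquad R=\{i\in I_p:p\in Z_i\},\qquad S=I_p\setminus R .
\]
Let $F_p$ be the complement of $I_p$ in $\{1,\dots,d\}$, and let $\Sigma=\{q\in E:I_q=I_p\}$ be the open face containing $p$. The goal of this section is the following.

\begin{theorem}\label{first}
{\rm(a)} Suppose $R=\emptyset$. Then $u$ is continuous at $p$. There are $c,\eps>0$ and, for all $q\in\Sigma$ near $p$, vectors $g(q)\in\R^S$ such that
\[
|u(q+y)-u(q)-g(q)\cdot y|\le c|y|^{1+\eps},\qquad y\in\R^S_+,\ |y|\le\eps .
\]

{\rm(b)} Suppose $R\ne\emptyset$ and that all models are well posed. If $i\in R$ and $\ga_i=\min_{j\in R}\ga_j$, then $u(p+te_i)-u(p)=o(t)$ as $t\downarrow0$.
\end{theorem}

We assume the hypothesis of (a) or of (b) for the rest of the section. The center $q$ is a point of $\Sigma$ in case (a), and $q=p$ in case (b). The phrase ``for small $r$'' means that both $r$ and $|q-p|$ are small enough. Constants do not depend on $r$ or $q$.

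Let $E_p$ be the state space with index sets $I_p$ and $F_p$, and use its dilations and norm. Put $Q_r=\{x\in E:\norm{x-q}\le r\}$, and let $\tau_r$ be the first time that $\norm{X-q}\ge r$. Set
\[
\xi=\Pi_r(x-q),\qquad\wt X_t=\Pi_r(X_{r^2t}-q).
\]
By a \emph{tangent model} we mean a centered model on $E_p$ with the sets $R$ and $S$ above, in which $H$ is a fixed local H\"older constant for the $\rho_i$, $i\in R$, at $p$. Its matrix is $a(p)$, with the $i$th row and column multiplied by $\sigma_i(p)$ for each $i\in F_p$. Tangent models are well posed, by hypothesis or by Proposition \ref{overlap}, and the constants of Section 5 are the same for all of them.

\begin{lemma}\label{blow}
Let $K\ge1$ and $\eps>0$. For small $r$ there is a tangent model such that every solution started at a point $x\in Q_{Kr/2}$ satisfies
\[
\sup_{|h|\le1}|\E h(\wt X_T)-Gh(\xi)|\le\eps,\qquad\P(\tau_{Kr}\le r^2T)\le c_1e^{-c_2K}.
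\]
The constants $c_1,c_2$ do not depend on $K$ or $\eps$.
\end{lemma}

\begin{proof}
By \eqref{size}, we can choose $c_1,c_2$ so that the analogue of the second bound holds with strict inequality for tangent models. Suppose the lemma fails along a sequence $(r_n,q_n)\to(0,p)$.

On the box $\{\norm\xi\le r_n^{-1/2}\}$, the process $\wt X$ is a solution for rescaled data on $E_p$. Extend these data to $E_p$ by composing with the nearest point map onto the box. They are admissible, the matrices converge uniformly to the tangent matrix, and the drifts converge uniformly to $0$. The rescaled stickiness is $\wt\rho_i(\xi)=r_n^{-\delta_i}\rho_i(x)$. For $i\in S$ it tends to infinity uniformly. For $i\in R$ it vanishes at $0$, and by (H)
\[
|\wt\rho_i(\xi)-\wt\rho_i(\xi')|\le H\Big(|\xi_{F_p}-\xi'_{F_p}|+\sum_{j\in I_p}r_n^{\ga_j-1}|\xi_j-\xi'_j|\Big)^{\delta_i}.
\]
Since $\ga_j>1$, a subsequence converges locally uniformly to a function of $\xi_{F_p}$ alone. The limiting data form a tangent model.

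For this model there are solutions that violate one of the two bounds, and we may assume that their rescaled starting points $\xi_n$ converge to some $\xi$. Once the rescaled process reaches $\{\norm\xi=r_n^{-1/2}\}$, continue it by a solution for the extended data. By tightness, this changes the path before $T$ with probability tending to $0$. By Proposition \ref{stab} and well-posedness, both these processes and the model started at $\xi_n$ converge in law to the model started at $\xi$. For large $n$, Proposition \ref{tv} now gives the first bound, and the portmanteau theorem gives the second. This is a contradiction.
\end{proof}

Call $(\ell,\omega,A)$ an \emph{approximation on $Q_r$} if $\ell$ is an affine function that does not depend on $x_R$, if $\omega,A\ge0$, and if
\[
|u(x)-\ell(x)|\le\omega|x_S|+A,\qquad x\in Q_r .
\]
We write $N=1+|\nabla\ell|+\omega$. Near $p$, the $\theta_j$ with $j\in S$ are bounded and the $L^j$ with $j\in F_p$ do not move. Hence for small $r$ and stopping times $\tau\le\tau_r$ of finite mean,
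\begin{equation}\label{harm}
|\E_x\phi(X_\tau)-\phi(x)|\le c\,\E_x\tau
\end{equation}
when $\phi(x)=x_j$ with $j\notin R$. By \eqref{dpp} the same is true when $\phi=u$. Fix $\kappa<\kappa_0$, with $\kappa>\ga^*$ in case (a) and $\kappa>\min_{j\in R}\ga_j$ in case (b).

The next lemma reduces $A$, and the one after it reduces $\omega$.

\begin{lemma}\label{flat}
For each $\eps>0$ there are $\mu\in(0,1)$ and $c$ such that, for small $r$, an approximation $(\ell,\omega,A)$ on $Q_r$ yields an approximation $(\ell',\omega',A')$ on $Q_{\mu r}$ with
\[
A'\le\eps\mu^\kappa A+cNr^2,\qquad|\nabla\ell'-\nabla\ell|+|\omega'-\omega|\le cAr^{-\ga^*}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be small, and put $K=\log^2\eta$, $s=r/K$ and $\mu=\eta/K$. On $Q_r$ write $u-\ell=Ah+v$, with $h$ Borel, $|h|\le1$ and $|v|\le\omega|x_S|$. Set $h=0$ off $Q_r$. Let $x\in Q_{\eta s}=Q_{\mu r}$ and $\tau=s^2T\land\tau_r$. By \eqref{harm},
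\[
|(u-\ell)(x)-A\,\E_xh(X_\tau)|\le\omega\,\E_x|X^S_\tau|+cNs^2\le\omega|x_S|+cNs^2 .
\]
Apply Lemma \ref{blow} at scale $s$ with tolerance $\eta^2$, and then Proposition \ref{expand}. We obtain an affine function $\ell_1$ of $x_{F_p}$ with $|\nabla\ell_1|\le c/s$ and
\[
|\E_xh(X_\tau)-\ell_1(x)|\le c\big(e^{-c_2K}+\eta^{\kappa_0}+s^{-\ga^*}|x_S|\big),\qquad x\in Q_{\mu r},
\]
where $c$ does not depend on $\eta$. Fix $\eta$ so small that $c(e^{-c_2K}+\eta^{\kappa_0})\le\eps\mu^\kappa$. Take $\ell'=\ell+A\ell_1$ and $\omega'=\omega+cAs^{-\ga^*}$.
\end{proof}

\begin{lemma}\label{slope}
Let $R=\emptyset$. There are $K>1$, $c_0\in(0,1)$ and $c$ such that, for small $r$, an approximation $(\ell,\omega,A)$ on $Q_{Kr}$ yields an approximation $(\ell',(1-c_0)\omega,A+cNr^2)$ on $Q_r$ with $|\nabla\ell'-\nabla\ell|\le\omega$.
\end{lemma}

\begin{proof}
We may assume that $\omega>0$ and $S\ne\emptyset$. Fix $j\in S$.

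Start from $x\in Q_r$, and let $\zeta$ be the exit time of $\wt X^j$ from $(0,1)$. Lemma \ref{hit}, applied to $X^j$ with $h=r^{\ga_j}$, gives $\E_x\zeta\le c\xi_j$. The drift of $\wt X^j$ is $O(r^{\delta_j})$, so $\P_x(\wt X^j_\zeta=1)\ge\xi_j/2$ for small $r$. Let $\chi$ be a convex $C^2$ function with $\chi=0$ on $[-1,1]$ and $\chi(y)=|y|-2$ for $|y|\ge3$. For $K_1\ge3$ and small $r$, It\^o's formula for $\sum_i\chi(\wt X^i)$ gives
\[
(K_1-2)\,\P_x(\tau_{K_1r}\le r^2\zeta)\le c\,\E_x\zeta\le c\xi_j,
\]
with $c$ independent of $K_1$. So we can fix $K_1$ such that, with $C=\{\norm\xi\le K_1,\ \xi_j=1\}$,
\begin{equation}\label{reach}
\P_x\big(\wt X_\zeta\in C,\ r^2\zeta<\tau_{K_1r}\big)\ge\xi_j/4,\qquad x\in Q_r .
\end{equation}

Let $c_3\le1$ be the constant of Proposition \ref{overlap} for this set $C$. Fix $K\ge2K_1$ such that $c_1e^{-c_2K}\le c_3/4$ in Lemma \ref{blow}. On $Q_{Kr}$ the functions
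\[
\phi_\pm=\omega|x_S|+A\pm(u-\ell)
\]
are nonnegative, and their sum is at least $2\omega x_j$. Put $h_\pm(\xi)=1\land\big(\phi_\pm(x)/(\omega r^{\ga_j})\big)$ for $x\in Q_{Kr}$, and $h_\pm=1$ elsewhere. By Proposition \ref{overlap}, one of $Gh_\pm$ is at least $c_3$ on $C$. Say it is $Gh_+$; the other case is symmetric.

If $\xi\in C$, use \eqref{harm} with $\tau=r^2T\land\tau_{Kr}$, and Lemma \ref{blow} with $\eps=c_3/4$, to get
\[
\phi_+(x)\ge\omega r^{\ga_j}\big(\E_xh_+(\wt X_T)-c_3/4\big)-cNr^2\ge\tfrac12c_3\omega r^{\ga_j}-cNr^2 .
\]
Now use \eqref{harm} with $\tau=r^2\zeta\land\tau_{K_1r}$, together with \eqref{reach}. This gives $\phi_+\ge\frac18c_3\omega x_j-cNr^2$ on $Q_r$. Since also $\phi_-\ge0$, the function $\ell^j=\ell+\frac1{16}c_3\omega x_j$ satisfies
\[
|u-\ell^j|\le\omega|x_S|-\tfrac1{16}c_3\omega x_j+A+cNr^2\quad\text{on }Q_r .
\]
The constants can be taken the same for all $j\in S$. Average over $j$ to finish the proof.
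\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
In both cases we start from the approximation $(0,0,\norm u_\infty)$ on $Q_{r_0}$, with $r_0$ small. We construct approximations $(\ell_n,\omega_n,A_n)$ on $Q_{r_n}$, where $r_n$ decreases geometrically, such that
\begin{equation}\label{Arec}
A_{n+1}r_{n+1}^{-\kappa}\le A_nr_n^{-\kappa}+cN_nr_n^{2-\kappa}.
\end{equation}
Below, $\eps'$ denotes small positive exponents.

(a) At each step apply Lemma \ref{slope}, and then Lemma \ref{flat} with $\eps=K^{-\kappa}$. Thus $r_{n+1}=\mu r_n/K$, and \eqref{Arec} holds. Put
\[
\Theta_n=1+|\nabla\ell_n|+\omega_n/c_0+A_nr_n^{-\kappa}.
\]
The two lemmas also give
\[
\omega_{n+1}\le(1-c_0)\omega_n+c\Theta_nr_n^{\kappa-\ga^*},\qquad|\nabla\ell_{n+1}-\nabla\ell_n|\le\omega_n+c\Theta_nr_n^{\kappa-\ga^*}.
\]
Hence $\Theta_{n+1}\le(1+cr_n^{\eps'})\Theta_n$, and $\Theta_n$ is bounded. It follows that $A_n\le cr_n^\kappa$, that $\omega_n\le cr_n^{\eps'}$, and that $\nabla\ell_n$ converges with error at most $cr_n^{\eps'}$. In particular $|u-u(q)|\le cr_n$ on $Q_{r_n}$, which gives continuity. Let $g(q)$ consist of the $S$-components of $\lim\nabla\ell_n$. If $q+y\in Q_{r_n}\setminus Q_{r_{n+1}}$, then $r_n\le c|y|^{1/\ga^*}$, and so
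\[
|u(q+y)-u(q)-g(q)\cdot y|\le cr_n^\kappa+cr_n^{\eps'}|y|\le c|y|^{1+\eps}
\]
for some $\eps>0$.

(b) Apply only Lemma \ref{flat}, with $\eps=1$. Then \eqref{Arec} holds and $N_{n+1}\le N_n+cA_nr_n^{-\ga^*}$. Choose $\nu>0$ with $\ga^*-\kappa<\nu<2-\kappa$, and put $\Theta_n=A_nr_n^{-\kappa}+N_nr_n^\nu$. Again $\Theta_{n+1}\le(1+cr_n^{\eps'})\Theta_n$, so $A_n\le cr_n^\kappa$. Along the ray $p+te_i$ we have $x_S=0$, and $\ell_n$ is constant. Therefore $|u(p+te_i)-u(p)|\le2A_n$ for $t\le r_n^{\ga_i}$. This gives the bound $ct^{\kappa/\ga_i}=o(t)$.
\end{proof}

\section{Uniqueness}

Let $w=\ol u-\ul u\ge0$. If $w\equiv0$ for all $\lam$ and $f$, then solutions from the same point have the same one-dimensional distributions. By conditioning they then have the same law, as in \cite[Theorem 6.2.3]{SV2}. Otherwise, for some $\lam$ and $f$, the upper semicontinuous function $w$ attains a positive maximum at a point $p$. We rule this out, first when reflection is nowhere instantaneous.

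\begin{proposition}\label{base}
If the data are admissible and all the $Z_i$ are empty, then the problem is well posed.
\end{proposition}

\begin{proof}
Condition (H) holds. Let $p$ be as above, use the notation of Section 6, and let $u$ be $\ol u$ or $\ul u$. By Theorem \ref{first}(a), $u$ is continuous on $E$. The function $g$ is a uniform limit of difference quotients of $u$, so it is continuous near $p$ in $\Sigma$.

Write points as $(x_S,z)$ with $z=x_{F_p}$, and let $Y=X^{F_p}$. For $j\in S$ put $v_j=b_j+\theta_j1_{\Delta_j}$. This function is bounded near $p$ and nonnegative on $\Sigma$. Define
\[
U(z)=u(0,z),\qquad h(z)=\Big(\lam u-f-\sum_{j\in S}v_jg_j\Big)(0,z).
\]
Let $\sA$ be the part of $\sL$ that involves only derivatives in $z$, with coefficients evaluated at $(0,z)$. We claim that, near $p_{F_p}$,
\begin{equation}\label{face}
U\in W^{2,n}\text{ for all }n<\infty,\qquad\sA U=h\quad\text{a.e.}
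\end{equation}

Start from $q=(0,z)$ near $p$ under $\P_q$. Let $\tau=t\land\tau_r$ with $r$ small and fixed, so that $\E\tau=t+o(t)$ as $t\to0$. We have $\E|X^S_{s\land\tau}|\le cs$. Apply Lemma \ref{near} with $\eta=\sqrt t$, and Markov's inequality above the level $\eta$. For some $\eps>0$ this gives
\begin{equation}\label{off}
\E\int_0^\tau1_{\{X^S_s\ne0\}}\,ds\le ct^{1+\eps}.
\end{equation}
Consequently $\E X^j_\tau=\E\int_0^\tau v_j(0,Y_s)\,ds+o(t)$ for $j\in S$. Let $e(r)$ denote quantities that tend to $0$ with $r$. By \eqref{dpp} and continuity,
\[
\E u(X_\tau)-u(q)=\E\int_0^\tau(\lam u-f)(0,Y_s)\,ds+O(e(r)t)+o(t).
\]
By Theorem \ref{first}(a), $|u(X_\tau)-U(Y_\tau)-g(q)\cdot X^S_\tau|\le e(r)|X^S_\tau|$. Combining these three facts,
\begin{equation}\label{gen}
\E U(Y_\tau)-U(z)=\E\int_0^\tau h(Y_s)\,ds+O(e(r)t)+o(t).
\end{equation}
If $F_p=\emptyset$, this says that $h=0$, which is how we read \eqref{face} in that case.

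Otherwise let $B$ be a small ball about $p_{F_p}$. For $\eta\in\R$ use (E2) to solve $\sA V_\eta=h-\eta$ in $B$ with $V_\eta=U$ on $\partial B$. Let $z\in B$, and take $r$ so small that $Y$ stays in a compact subset of $B$ up to $\tau$. The coefficients of $Y$ are those of $\sA$ when $X^S=0$. By H\"older's inequality, \eqref{off}, and (E1) applied to $(|\nabla V_\eta|+|\nabla^2V_\eta|)^n$,
\[
\E\int_0^\tau1_{\{X^S_s\ne0\}}\big(|\nabla V_\eta|+|\nabla^2V_\eta|\big)(Y_s)\,ds\le ct^{(1+\eps)(1-1/n)},
\]
which is $o(t)$ if $n$ is large. So It\^o's formula and \eqref{gen} give
\[
\E(U-V_\eta)(Y_\tau)-(U-V_\eta)(z)=\eta t+O(e(r)t)+o(t).
\]
If $\eta>0$, the right side is positive for small $r$ and then small $t$. Thus $U-V_\eta$ has no maximum in $B$, and $U\le V_\eta$. In the same way $U\ge V_{-\eta}$. Letting $\eta\to0$ gives $U=V_0$, which proves \eqref{face}.

Let $\ol g$ and $\ul g$ correspond to $\ol u$ and $\ul u$. Subtracting the two equations, we obtain
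\[
\sA\big(w(0,\cdot)\big)=\Big(\lam w-\sum_{j\in S}v_j(\ol g_j-\ul g_j)\Big)(0,\cdot).
\]
Since $w$ is maximal at $p$, we have $\ol g_j(p)\le\ul g_j(p)$. The $v_j$ are bounded and nonnegative, and $w$, $\ol g$ and $\ul g$ are continuous. So the right side is at least $\lam w(p)/2$ near $p$. This contradicts the last statement of (E2), or, if $F_p=\emptyset$, the fact that the left side is $0$.
\end{proof}

\begin{lemma}\label{hopf}
Let the data be admissible and let $i\in I$. Suppose that for every $n$ the problem with $\rho_i$ replaced by $\rho_i\lor(\Lambda+n)^{-1}$ is well posed. If $w$ has a positive maximum at $p$, then $p\in Z_i$ and
\begin{equation}\label{drop}
w(p+te_i)\le(1-ct)\,w(p),\qquad0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of the closure $C_n$ of $\{\rho_i<(\Lambda+n)^{-1}\}$. Any solution can be continued after $\tau$ to a solution of the modified problem. So all solutions from a point $x$ agree up to $\tau$, and \eqref{dpp} gives
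\[
w(x)=\E\big[e^{-\lam\tau}w(X_\tau)\big]\le w(p)\,\E e^{-\lam\tau}.
\]
If $p\notin Z_i$, then $p\notin C_n$ for large $n$. Taking $x=p$ then gives $\tau>0$ and a contradiction.

Next, $\tau$ is at least the hitting time $\zeta$ of $\Delta_i$. Let $\psi$ be a $C^2$ function of $x_i$ that equals $x_i$ on $[0,1]$ and is constant on $[2,\infty)$. Then $\sL\psi$ is bounded, and for $x_i\le1$
\[
x_i=\E\int_0^\zeta e^{-\lam s}(\lam\psi-\sL\psi)(X_s)\,ds\le c\,(1-\E e^{-\lam\zeta}).
\]
This proves \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}. We prove uniqueness first for models and then in general, each time by induction on the number of indices $i$ with $Z_i\ne\emptyset$. Proposition \ref{base} starts both inductions. The modification in Lemma \ref{hopf} makes $Z_i$ empty, and it preserves \eqref{inward}, (H) and the class of models. So in the inductive step the lemma applies to any $i$ with $Z_i\ne\emptyset$. Among these indices choose one with the smallest $\ga_i$. Suppose that $w$ has a positive maximum at $p$. Then $p\in Z_i$ and \eqref{drop} holds.

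For a model, translate so that $p_F=0$. Apply Proposition \ref{couple}(b), with $\eta^{\ga_i}=t$, to the optimizers for $\ol u(p)$ and $\ul u(p)$. This gives
\[
\ol u(p+te_i)\ge\ol u(p)-ct^{\kappa_i/\ga_i},\qquad\ul u(p+te_i)\le\ul u(p)+ct^{\kappa_i/\ga_i}.
\]
Since $\kappa_i>\ga_i$, this contradicts \eqref{drop}. Hence all models are well posed.

For general data, Theorem \ref{first}(b) is now available. It gives $w(p+te_i)=w(p)+o(t)$, which again contradicts \eqref{drop}.
\end{proof}

\section{Nonuniqueness}

We prove Theorem \ref{sharp}. The stickiness will vanish on a Cantor set. This set is small enough for $\theta_i$ to be integrable, but large enough to carry additional reflection, which \eqref{stick} does not detect.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $i=1$. Since $\beta<\delta_1=2-\ga_1$, we can choose $s$ with $\ga_1-1<s<1-\beta$. Let $C=\bigcap C_n$ be the Cantor set obtained from $C_0=[2,3]$ by keeping the two end pieces of relative length $2^{-1/s}$ of every interval. Let $\nu_n$ be the uniform probability density on $C_n$, and define $\Phi_n$ by $\Phi_n''=\nu_n$ and $\Phi_n=0$ on $(-\infty,2]$. Counting the intervals of each generation gives
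\begin{equation}\label{cantor}
|\Phi_n'(y)-\Phi_n'(z)|\le c|y-z|^s,\qquad\Phi_n(2+r)\ge cr^{1+s},
\end{equation}
the latter for $r<1$ and all $n$ large enough, depending on $r$. The function $\dist(\cdot,C)^{-\beta}$ is locally integrable, because $\sum_n2^n2^{-n(1-\beta)/s}<\infty$.

For $\eps>0$ to be chosen, put
\[
\theta_1(x)=\Lambda+\eps\dist(x_2,C)^{-\beta}.
\]
Then \eqref{inward} holds, $\rho_1=1/\theta_1$ is bounded and H\"older continuous of order $\beta$, and $Z_1=\{x\in\Delta_1:x_2\in C\}$. For $n\ge\Lambda$ consider the two approximations
\[
\theta_1\land n\qquad\text{and}\qquad(\theta_1\land n)+\nu_n(x_2),
\]
with $\rho_j\equiv0$ for $j\ge2$. Both have solutions started at $(0,2,\dots,2)$, by Proposition \ref{exist}. By Proposition \ref{stab}, every limit point of either sequence is a solution with stickiness $\rho$. By \eqref{mom}, $\E L^1_t$ passes to the limit, and this quantity is determined by the law of $X$. It is therefore enough to separate its values along the two sequences for one $t\le1$.

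For the first sequence, Proposition \ref{kry}(a) with $J=\{2\}$ gives
\begin{equation}\label{upper}
\E L^1_t\le\Lambda t+c\eps .
\end{equation}

Now let $X$ belong to the second sequence. The constants below do not depend on $n$, $\eps$ or $r$. For small $r$, the exit time of $X^2$ from $(2-r,2+r)$ has mean at most $cr^2$. Fix $K$ such that this time exceeds $t=Kr^2$ with probability at most $1/10$, and let $\tau$ be its minimum with $t$. Since $|\E X^2_\tau-2|\le cr^2$, we have $\P(X^2_\tau=2+r)\ge1/3$ for small $r$. The It\^o--Tanaka formula for $\Phi_n(X^2)$ and \eqref{cantor} give, for large $n$,
\begin{equation}\label{total}
\E\int_0^\tau\nu_n(X^2_v)\,dv\ge c_1r^{1+s}-cr^2 .
\end{equation}
The part of this integral where $X^1=0$ is at most $L^1_\tau$, by the choice of the approximation. We show that $\E L^1_\tau$ also controls the rest.

Let $\eta>0$ and $V_0=0$. Let $U_k$ be the first time after $V_{k-1}$ that $X^1=\eta$, and $V_k$ the first time after $U_k$ that $X^1=0$, both truncated at $\tau$. Summing the increments of $X^1$ over the intervals $[V_{k-1},U_k]$ gives
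\begin{equation}\label{up}
\eta\sum_k\P(U_k<\tau)\le\E L^1_\tau+\Lambda\,\E\tau .
\end{equation}
Condition on the past at time $U_k<\tau$, and let $z=X^2_{U_k}$. By \eqref{cantor}, the function $\Phi_n(y)-\Phi_n(z)-\Phi_n'(z)(y-z)$ is at most $c|y-z|^{1+s}$, and its derivative is bounded by $1$. The It\^o--Tanaka formula, the Burkholder--Davis--Gundy inequality and Lemma \ref{hit} give, for the conditional expectations,
\begin{align*}
\E\int_{U_k}^{V_k}\nu_n(X^2_v)\,dv&\le c\,\E(V_k-U_k)^{(1+s)/2}\\
&\le c\eta\int_0^1v^{(s-1-\ga_1)/2}\,dv\le c\eta .
\end{align*}
The last integral is finite because $s>\ga_1-1$. The intervals $[U_k,V_k]$ cover the times before $\tau$ at which $X^1\ge\eta$. Sum over $k$, use \eqref{up}, and let $\eta\to0$. Adding the part where $X^1=0$, we find that the left side of \eqref{total} is at most $c(\E L^1_\tau+r^2)$. Hence, for large $n$,
\begin{equation}\label{lower}
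\E L^1_t\ge c_2r^{1+s}-c_3r^2 .
\end{equation}
Since $s<1$, we can fix $r$ so small that $t=Kr^2\le1$ and the right side of \eqref{lower} exceeds $2\Lambda t$. We then fix $\eps$ so small that the right side of \eqref{upper} is less than $2\Lambda t$. The two sequences have different limit points, and the theorem follows.
\end{proof}

\end{document}
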